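\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\renewcommand{\L}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\iExt}{\underline{\mathrm{Ext}}}

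\begin{document}

\title[Abel's theorem over an arbitrary base]{Abel's theorem and Jacobi inversion for supermanifolds over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Abel's theorem for divisors on compact complex supermanifolds of any dimension $p|q$ over an arbitrary analytic local superalgebra $B$. The Jacobian is built from the cohomology of the Berezinian sheaf with coefficients in $B$-modules, and is isomorphic to $\Pic^0$. The coefficients are necessary: the theorem of Rothstein and Rabin, stated for $p=1$ and finite-dimensional $B$ with coefficients in $B$ alone, fails for a supercurve of genus one over an algebra of dimension three. We compute the kernel and cokernel of their Abel map. In each dimension, and also for super Riemann surfaces, we determine exactly the bases over which that map is always injective, and those over which it is always surjective. We conclude with sharp bounds for the degree in the Jacobi inversion problem on a supercurve.
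\end{abstract}
\maketitle

\section{Introduction}

On a compact Riemann surface, the theorems of Abel and Jacobi say that integration of holomorphic differentials identifies the divisor classes of degree zero with the points of a complex torus \cite{GH}. An Abel map for supercurves of dimension $1|1$ over a Grassmann algebra was constructed by Bergvelt and Rabin \cite{BR}. Rothstein and Rabin \cite{RR} defined one for Cartier divisors on a supercurve $X$ of dimension $1|q$ over a finite-dimensional local superalgebra $B$. It takes values in\footnote{Modules and ideals are $\Z_2$-graded, and $\Pi$ is change of parity. The functors $\iHom$ and $\iExt$ include both parities, while $\Hom$ and $\Ext$ are their even parts; they are taken over $B$ unless we say otherwise. As in \cite{RR}, $M^*=\iHom(M,B)$ and $M^\circ=\Hom(M,B)$. Line bundles have rank $1|0$. We write $\pm$ for signs depending only on degrees and dimensions. Statements of \cite{RR} are quoted from the arXiv version.}
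$$\Jac(X)=H^0(X,\Ber)^\circ/H_1(X_0,\Z),$$
where $X_0$ is the reduced curve, and their main theorem asserts that it is injective on divisor classes. This is the most general form of the theorem that we know of. In this paper we remove the restrictions on the dimension and on the base, and we obtain an isomorphism.

To do so we must first correct the statement. The proof in \cite{RR} uses the injectivity of the map from $H^1(X,\O)$ to its double dual \cite[Corollary 6]{RR}. This holds when $B$ is Gorenstein, in particular for Grassmann algebras, but not in general. Example \ref{ex} is a divisor which is not principal and whose image in $\Jac(X)$ is zero. It also supplies the supercurve with non-reflexive $H^1(X,\O)$ whose existence is left open in \cite[footnote 2]{RR}.

The remedy is to integrate Berezinian forms with coefficients in all finitely generated $B$-modules. Let $B$ be the local ring of any complex superspace, and let $X$ be a compact supermanifold of dimension $p|q$ over $B$. We define $J(X)$ as the group of natural families of maps $H^{p-1}(X,M\otimes\Ber)\to M$, modulo periods. Theorem \ref{thm:abel} says that a divisor homologous to zero is principal if and only if its Abel integral vanishes in $J(X)$, and that $\Pic^0(X)\cong J(X)$. There is no hypothesis on $B$, and no K\"ahler or freeness hypothesis on $X$. When $B$ is finite-dimensional, a single coefficient module suffices, namely the $\C$-linear dual of $B$.

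We then measure what is lost by using $M=B$ alone. For a supercurve, Theorem \ref{thm:exact} gives an exact sequence
$$0\to\Ext^1(T,B)\to\Pic^0(X)\to\Jac(X)\to\Ext^2(T,B)\to0,$$
where $T=H^1(X,\Ber)$. Theorem \ref{thm:class} determines, for every $p|q$, the algebras $B$ over which the middle map is injective, or surjective, for all $X$. For finite-dimensional $B$ the answer is as follows.

\medskip
\begin{center}\small
\begin{tabular}{l|l|l}
 & always injective & always surjective\\ \hline
$q\ge2$ & $B$ Gorenstein & $B$ Gorenstein\\ \hline
$q=1$, or super & $B$ Gorenstein, or $B_{odd}$ & $B$ Gorenstein,\\
Riemann surfaces & injective over $B_{ev}$ & or $B_{odd}=0$
\end{tabular}
\end{center}
\medskip

\noindent The main step is to construct super Riemann surfaces for which $T$ has a prescribed cyclic direct summand.

Finally, it was shown in \cite{RR} that the degree $n(X)$ needed to make every divisor class on a supercurve effective can exceed the degree $n_{gen}(X)$ needed for a generic class. We prove an upper bound for $n(X)$ which is attained for every reduced curve and every odd conormal bundle. We also prove that $n(X)\le2n_{gen}(X)$, and that the factor $2$ cannot be lowered.

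\section{Serre duality}

Duality for compact complex supermanifolds over $\C$ is due to Haske and Wells \cite{HW}. It is proved for supercurves over a finite-dimensional base in \cite{RR}, and Grothendieck duality for superschemes is developed in \cite{BHP}. We need an analytic version with coefficients, whose trace is compatible with the topology of the reduced space. We deduce it from \cite{HW} by Nakayama's lemma.

Let $B$ be the local ring of a complex superspace $S$ at a point $s$, that is, a nonzero quotient of some $\C\{t_1,\dots,t_a\}[\beta_1,\dots,\beta_b]$ with the $\beta_j$ odd. Its maximal ideal is $\m$. The letter $M$ always denotes a finitely generated $B$-module. A \emph{compact supermanifold of dimension $p|q$ over $B$}, where $p\ge1$, is the germ along the fiber over $s$ of a proper morphism to $S$ which has connected fibers and is locally isomorphic to $S\times\C^{p|q}\to S$. We regard it as a ringed space $X=(X_0,\O)$, where $X_0$ is the reduced fiber, with structure sheaf $\O_0$. The sheaf $\O$ is flat over $B$. A bar denotes reduction modulo $\m$.

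When $p=1$ we call $X$ a supercurve. If in addition $B$ is finite-dimensional, these are the supercurves of \cite{RR}. Indeed, the one-dimensional compact complex space $(X_0,\O_{ev})$ is projective, so GAGA applies, and smoothness gives local triviality in the Zariski topology.

The first lemma is the usual base change complex; compare \cite[\S5]{M}.

\begin{Lem}\label{lem:complex}
Let $\F$ be a locally free $\O$-module of finite rank. There is a complex $F^\bullet$ of finitely generated free $B$-modules in degrees $0,\dots,p$, with differential zero modulo $\m$, such that $M\otimes F^\bullet\simeq R\Gamma(X,M\otimes\F)$ naturally in $M$.
\end{Lem}

\begin{proof}
Grauert's coherence theorem \cite{G}, applied to the complex spaces defined by the even parts of the structure sheaves, shows that each $H^i(X,\F)$ is finitely generated. Hence $R\Gamma(X,\F)$ has a minimal resolution $F^\bullet$, bounded above, by finitely generated free modules. Resolve $M$ by such modules. Since $\F$ is flat and $X_0$ has finite cohomological dimension, we get $M\otimes F^\bullet\simeq R\Gamma(X,M\otimes\F)$. For $M=\C$ this says $\bar F^i=H^i(X_0,\bar\F)$, so $F^i=0$ unless $0\le i\le p$.
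\end{proof}

Following \cite{RR}, we describe $\Ber$ by differential operators. Let $\Omega^\bullet$ be the de Rham complex relative to $B$, and let $\D_k$ be the sheaf of $B$-linear differential operators $\O\to\Omega^k$. By the Poincar\'e lemma \cite{DM}, $\Omega^\bullet$ is a resolution of $B$. By Penkov's theorem \cite{P}, the complex $\D_\bullet$, with differential $L\mapsto d\circ L$, has cohomology only in degree $p$. This cohomology is the right $\O$-module $\Ber$, freely generated in a chart by the class of
$$dz\,\partial_\theta=dz_1\cdots dz_p\,\partial_{\theta_1}\cdots\partial_{\theta_q}.$$
Both facts are computations in coordinates in which functions on the base are constants, so they hold for every $B$.

The chain map $\D_\bullet\to\Omega^\bullet$, $L\mapsto L(1)$, therefore defines a morphism $\Ber[-p]\to B$ in the derived category of sheaves of $B$-modules. Tensoring with $M$, we obtain
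\begin{equation}\label{eq:kappa}
\kappa:H^i(W,M\otimes\Ber)\to H^{i+p}(W,M)
\end{equation}
for every open $W\subset X_0$, and likewise with supports. Up to sign, $\kappa$ commutes with boundary maps and with cup product by integral classes. In a chart it is induced by Berezin integration, $dz\,\partial_\theta\circ h\mapsto dz\,\partial_\theta(h)$, with values in the de Rham complex of the even variables. This remains true with coefficients, because that complex is a bounded flat resolution of $B$.

Write $\oint_c\omega\in M$ for the value of $\kappa(\omega)$ on an integral cycle $c$. Put $\tr=\oint_{X_0}$ and
$$\langle\omega,h\rangle=\tr(\omega\cup h),\qquad \omega\in H^{p-i}(X,M\otimes\Ber),\quad h\in H^i(X,\O).$$

\begin{Lem}\label{lem:HW}
If $B=M=\C$, these pairings are perfect.
\end{Lem}

\begin{proof}
By \cite{HW} there is a linear form $t$ on $H^p(X,\Ber)$ such that $t(\omega\cup h)$ is perfect for every $i$. The case $i=0$ shows that $\tr(\omega)=t(\omega u)$ for some $u\in H^0(X,\O)$. The cocycle $dz\,\partial_\theta\circ(\theta_1\cdots\theta_q/z_1\cdots z_p)$ defines a class in $H^p$ supported at a point. This class is killed by nilpotent functions, and its trace is $\pm(2\pi i)^p$ by Cauchy's formula. So $u$ is not nilpotent. Its reduction is then a nonzero constant, and $u$ is a unit.
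\end{proof}

From now on $F^\bullet$ and $G^\bullet$ denote the complexes attached by Lemma \ref{lem:complex} to $\O$ and $\Ber$, and we put
$$T=H^p(X,\Ber).$$

\begin{Thm}[Serre duality with coefficients]\label{thm:dual}
The trace induces an isomorphism of complexes $G^\bullet[p]\cong(F^\bullet)^*$. Consequently
$$H^{p-i}(X,M\otimes\Ber)\cong H^{-i}\bigl(\iHom(F^\bullet,M)\bigr)$$
naturally in $M$, and $\langle\omega,h\rangle$ is the value of a homomorphism $F^i\to M$ representing $\omega$ on a cocycle representing $h$.
\end{Thm}

\begin{proof}
We have $H^p(X,M\otimes\Ber)=M\otimes T$, and by naturality the trace on this module is $1\otimes\tr$. Cup product and trace give a chain map
$$G^\bullet\otimes F^\bullet\to G^\bullet\to T[-p]\to B[-p],$$
which induces $\langle\ ,\ \rangle$ after tensoring with $M$. For $M=\C$ the differentials vanish, and Lemma \ref{lem:HW} says that $G^{p-i}\to(F^i)^*$ is an isomorphism modulo $\m$. Both modules are free, so it is an isomorphism.
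\end{proof}

\begin{Cor}\label{cor:dual}
We have $H^0(X,M\otimes\O)=\iHom(T,M)$ naturally in $M$. The pairing fits into an exact sequence
$$0\to\iExt^1(T,B)\to H^1(X,\O)\to H^{p-1}(X,\Ber)^*\to\iExt^2(T,B)\to H^2(X,\O).$$
\end{Cor}

\begin{proof}
Since $F^\bullet=(G^\bullet[p])^*$ and $T$ is the cokernel of $G^{p-1}\to G^p$, the first statement is clear. The second is the sequence of terms of low degree in the spectral sequence $\iExt^a(H^{p-b}(X,\Ber),B)\Rightarrow H^{a+b}(X,\O)$.
\end{proof}

For $p=1$ this is the Auslander--Bridger sequence \cite{AB} of the module $H^1(X,\O)$. The $\iExt$ terms disappear if we dualize the functor instead of the module, an idea taken from the theory of coherent functors \cite{H}. By a \emph{functional} on $X$ we mean a family of maps
$$\lambda_M\in\Hom\bigl(H^{p-1}(X,M\otimes\Ber),M\bigr)$$
commuting with all homomorphisms $M\to M'$, of either parity. Let $V(X)$ be the group of functionals.

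\begin{Thm}\label{thm:V}
The map $h\mapsto\langle\ \cdot\ ,h\rangle$ is an isomorphism $H^1(X,\O)_{ev}\to V(X)$.
\end{Thm}

\begin{proof}
Let $C$ be the cokernel of $F^0\to F^1$, and let $\partial:C\to F^2$ be induced by the differential. Then $H^1(X,\O)=\ker\partial$. By Theorem \ref{thm:dual}, $H^{p-1}(X,M\otimes\Ber)$ is the quotient of $\iHom(C,M)$ by the homomorphisms that factor through $\partial$. Given a functional $\lambda$, set $h=\lambda_C[\mathrm{id}_C]\in C_{ev}$. Naturality gives $\lambda_M[\varphi]=\varphi(h)$ for every $\varphi:C\to M$, and no other element of $C$ has this property. Taking $\varphi=\partial$, whose class is zero, we find $\partial h=0$.
\end{proof}

\begin{Rem}\label{rem:E}
Suppose $B$ is finite-dimensional, and put $E=\iHom_\C(B,\C)$. Then $\iHom(F^\bullet,E)=\iHom_\C(F^\bullet,\C)$. By Theorems \ref{thm:dual} and \ref{thm:V}, a functional is determined by $\lambda_E$, and $V(X)$ is the ordinary $\C$-linear dual of $H^{p-1}(X,E\otimes\Ber)_{ev}$.
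\end{Rem}

\section{Abel's Theorem}

\subsection{Definition of the Abel map}

Each $c\in H_{2p-1}(X_0,\Z)$ defines a functional $per(c):\omega\mapsto\oint_c\omega$. We set
$$J(X)=V(X)/per\,H_{2p-1}(X_0,\Z).$$
The following lemma extends \cite[Lemma 11]{RR}.

\begin{Lem}\label{lem:per}
If $a\in H^1(X_0,\Z)$ is Poincar\'e dual to $c$, then $\langle\omega,a\rangle=\pm\oint_c\omega$.
\end{Lem}

\begin{proof}
Evaluate $\kappa(\omega\cup a)=\pm\kappa(\omega)\cup a$ on the fundamental class.
\end{proof}

An even germ of $\O$ with nonzero image in $\O_0$ is a non-zero-divisor in $\bar\O$, hence in $\O$ by flatness. Let $\K$ be the sheaf obtained by inverting these germs, and let $\K^\times$, $\O^\times$ be the sheaves of even units. A \emph{divisor} is a global section $\xi$ of $\K^\times/\O^\times$. It has a reduction $\xi_0$, which is a divisor on $X_0$, and a line bundle $\O(\xi)\in H^1(X,\O^\times)$. This bundle is trivial exactly when $\xi$ is principal. We shall use the exponential sequence
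\begin{equation}\label{eq:exp}
0\to\Z\to\O_{ev}\xrightarrow{\ \exp 2\pi i\ }\O^\times\to1 .
\end{equation}
Let $\Pic^0(X)$ be the group of line bundles whose class in $H^2(X_0,\Z)$ is zero.

Suppose that $\xi$ is homologous to zero, meaning that $\xi_0$ bounds an integral $(2p-1)$-chain. For $p=1$ this means that $\xi$ has degree zero. Let $\Gamma$ be a closed set containing such a chain and the support of $\xi$. Then $\xi$ defines a class in $H^1_\Gamma(X,\O^\times)$. Its image in $H^2_\Gamma(X_0,\Z)$ is the class of the cycle $\xi_0$, which vanishes because $\xi_0$ bounds in $\Gamma$. Hence $\xi$ has a logarithm
$$\ell\in H^1_\Gamma(X,\O_{ev}).$$
One should think of $\ell$ as a hyperfunction, given by branches of $\frac1{2\pi i}\log f$ off $\Gamma$, where $f$ runs through local equations for $\xi$. The \emph{Abel integral} is the functional
\begin{equation}\label{eq:ab}
\mathbf{ab}_\ell(\omega)=\tr(\omega\cup\ell),\qquad\omega\in H^{p-1}(X,M\otimes\Ber).
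\end{equation}
By excision it depends only on the restriction of $\omega$ to a neighborhood of $\Gamma$. It takes the place of the integral over a bounding chain in the classical theorem for divisors on K\"ahler manifolds \cite{K}.

Let us compare this with \cite{RR} when $p=1$. Choose an open disk $U$, a closed disk $\Gamma\subset U$ containing the support of $\xi$, and an equation $f$ for $\xi$ on $U$. Since the degree is zero, $\log f$ is single-valued on $U-\Gamma$. We may take $\ell$ to be the image of $\frac1{2\pi i}\log f$ under the boundary map. As $\kappa$ commutes with boundary maps,
\begin{equation}\label{eq:curve}
\mathbf{ab}_\ell(\omega)=\pm\frac1{2\pi i}\oint_\gamma\omega\log f,
\end{equation}
where $\gamma$ is a circle in $U$ surrounding $\Gamma$.

Now let $M=B$, and represent $\omega$ on $U$ by an operator $L$ with $d\circ L=0$ and $L(1)=0$. Then $L\circ\log f$ represents $\omega\log f$ on $U-\Gamma$. So \eqref{eq:curve} is, up to sign, the sum of the residues of the closed form $L(\log f)$, which is the Abel sum of \cite[\S3.1]{RR}. The periods also agree. Those of \cite{RR} are defined by a two-term subcomplex $B\oplus\D^\flat\to\D^\sharp$ quasi-isomorphic to $\D_\bullet$, followed by the projection to $B$, and this projection is the restriction of $L\mapsto L(1)$.

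\subsection{Abel's Theorem}

\begin{Thm}[\textbf{Abel's Theorem}]\label{thm:abel}
Let $X$ be a compact supermanifold of dimension $p|q$ over $B$.
\begin{enumerate}
\item For a divisor $\xi$ homologous to zero, the class $\mathbf{Abel}(\xi)\in J(X)$ of $\mathbf{ab}_\ell$ is independent of $\Gamma$ and $\ell$. It vanishes if and only if $\xi$ is principal.
\item There is a canonical isomorphism $\Pic^0(X)\cong J(X)$ taking $\O(\xi)$ to $\mathbf{Abel}(\xi)$.
\item Every point of $J(X)$ is the image of a divisor if $p=1$, or if $X_0$ is projective and $B$ is finite-dimensional.
\end{enumerate}
\end{Thm}

\begin{proof}
By \eqref{eq:exp}, $\Pic^0(X)$ is the quotient of $H^1(X,\O)_{ev}$ by the image of $H^1(X_0,\Z)$. Theorem \ref{thm:V} identifies $H^1(X,\O)_{ev}$ with $V(X)$, and Lemma \ref{lem:per} identifies that image with the group of periods. This gives the isomorphism. If $h\in H^1(X,\O)_{ev}$ is obtained from $\ell$ by forgetting supports, then $\exp(2\pi ih)=\O(\xi)$ and $\mathbf{ab}_\ell=\langle\ \cdot\ ,h\rangle$. This proves (1) and (2).

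For (3) we must show that each line bundle $\L$ has an even meromorphic section with nonzero image in the reduced bundle $\L_0$. If $p=1$, twist by a large multiple of the divisor of a local coordinate and apply the first assertion of Theorem \ref{thm:jacobi}, whose proof uses only Lemma \ref{lem:complex}.

In the other case, the kernel $\mathfrak n$ of $\O\to\O_0$ is nilpotent. Let $H$ be an effective ample divisor on $X_0$. For a coherent $\O$-module $\F$, define $\F(*H)$ by inverting even lifts of the local equations of $H$. This does not depend on the lifts and is exact in $\F$. If $\F$ is an $\O_0$-module, then $H^1(\F(*H))=\varinjlim H^1(\F(mH))=0$. Filtering by powers of $\mathfrak n$ gives $H^1((\mathfrak n\L)(*H))=0$. Thus a nonzero section of $\L_0(*H)$ lifts to $\L(*H)$, and we take the even part of the lift.
\end{proof}

Some hypothesis is needed in (3), since a general complex torus of dimension at least two has no nonzero divisors.

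\subsection{Coefficients in $B$ alone}

Put
$$\Jac(X)=H^{p-1}(X,\Ber)^\circ/per\,H_{2p-1}(X_0,\Z).$$
Retaining only the component $\lambda_B$ of a functional gives a map
$$\rho:\Pic^0(X)\cong J(X)\to\Jac(X).$$
For supercurves over a finite-dimensional base, we have seen that $\rho$ is the Abel map of \cite{RR}, up to sign. The next example contradicts \cite[Corollaries 6 and 15]{RR}. It is modelled on the odd translations of super elliptic curves, which are known to produce non-free cohomology \cite{R,BGJRS}.

\begin{Ex}\label{ex}
Let $B=\C\oplus\C\epsilon\oplus\C\delta$, with $\epsilon$ even, $\delta$ odd and $\m^2=0$. Let $X_0$ be an elliptic curve with holomorphic one-form $\omega_0\ne0$. Choose distinct points $P,Q$, and rational functions $z,w$ which are local parameters at $P,Q$ respectively. Define a supercurve $X$ by using an odd coordinate $\theta$ on $X_0-P$ and an odd coordinate $\theta'$ near $P$, with
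$$\theta=\theta'+\delta/z .$$
For $a,b\in B\otimes_\C\C(X_0)$, the function $a+\theta b$ is regular at $P$ exactly when $b$ and $a+\delta b/z$ are. Suppose it is regular everywhere. Then $b$ is constant, and $a$ has at most one simple pole, so $a$ is constant too. Hence $\delta b=0$, that is, $b\in\m$. The coordinate change has Berezinian $1$, so the global sections of $\Ber$ are the $\omega_0\,\partial_\theta\circ(a+\theta b)$ with $a\in B$ and $b\in\m$.

Let $\xi$ be the divisor supported at $Q$ with equation $f=1+\epsilon/w$. It has degree zero, and $\log f=\epsilon/w$. Its Abel sum is $\mathrm{res}_Q(\omega_0\,b\epsilon/w)$, which is zero because $b\epsilon=0$.

Suppose $\xi$ were the divisor of $f_0+\epsilon f_1+\theta\delta f_2$, with $f_j\in\C(X_0)$. Since $\theta\delta=\theta'\delta$, the function $f_0$ would be a nonzero constant, and $f_1$ would have a simple pole at $Q$ and no other pole. This is impossible. So $\xi$ is not principal. It follows that the class of $\epsilon/w$ in $H^1(X,\O)$ is nonzero, although it is killed by $H^0(X,\Ber)=H^1(X,\O)^*$. In particular $H^1(X,\O)$ is not reflexive.
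\end{Ex}

\begin{Thm}\label{thm:exact}
For every $X$ there is an exact sequence
$$0\to\Ext^1(T,B)\to\Pic^0(X)\xrightarrow{\rho}\Jac(X)\to\Ext^2(T,B)\to H^2(X,\O)_{ev}.$$
The last term is zero if $p=1$.
\end{Thm}

\begin{proof}
Take even parts in Corollary \ref{cor:dual} and divide by $H^1(X_0,\Z)$. It suffices to check that a nonzero $a\in H^1(X_0,\Z)$ pairs nontrivially with $H^{p-1}(X,\Ber)$. In the notation of the proof of Theorem \ref{thm:V}, we need a homomorphism $C\to B$ which does not kill $a$.

Let $\mathfrak p$ be maximal among the annihilators of nonzero homogeneous elements of $B$. Then $A=B/\mathfrak p$ is a purely even domain, and it embeds in $B$ or in $\Pi B$. Dividing $A\otimes\O$ by the ideal of odd elements gives an ordinary family of compact complex manifolds $X_y$ over the irreducible germ with local ring $A$. If $a$ were killed in $H^1(X,A\otimes\O)$ by some nonzero $t\in A$, it would vanish in $H^1(X_y,\O_{X_y})$ for all $y$ near $s$ with $t(y)\neq0$. But the family is topologically trivial, and $H^1(X_y,\Z)\to H^1(X_y,\O_{X_y})$ is injective. So $a$ is not a torsion element of $H^1(X,A\otimes\O)\subset A\otimes C$. Therefore some homomorphism $A\otimes C\to A$ does not kill it, and we compose with the embedding of $A$.
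\end{proof}

\subsection{The bases over which $\rho$ is injective or surjective}

We must find out which modules $T$ occur. Recall that a \emph{super Riemann surface} is a supercurve of dimension $1|1$ with an atlas whose transition maps are superconformal. This means that $D'z=\theta D'\theta$, where $D'=\partial_{\theta'}+\theta'\partial_{z'}$. A theta characteristic $\N$ on a curve gives a super Riemann surface over $\C$, with structure sheaf $\O_0\oplus\Pi\N$ and coordinates $(z,\theta=\sqrt{dz})$.

The role of Wronskians in deforming sections of theta characteristics is well known; see \cite{F}. In the following proof a symmetry of order three is used to isolate one section from the others.

\begin{Prop}\label{prop:srs}
For every ideal $I\subset\m$ there is a super Riemann surface over $B$ for which $\Pi(B/I)$ is a direct summand of $T$.
\end{Prop}

\begin{proof}
Let $I$ be generated by even elements $u_1,\dots,u_r$ and odd elements $v_1,\dots,v_{r'}$.

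\emph{The closed fiber.} Take a curve $Y$ of genus $k\ge\max(3,r,r')$ with a theta characteristic $\eta$. The bundle $\eta^3$ has degree $3k-3\ge2k$, so it has a section with simple zeros. Let $\pi:X_0\to Y$ be the cyclic triple cover defined by this section, and let $G=\Z/3$ be its group. Then
$$\pi_*\O_0=\O_Y\oplus\eta^{-1}\oplus\eta^{-2},\qquad K_{X_0}=\pi^*(K_Y\otimes\eta^2)=\pi^*K_Y^2 .$$
Thus $\N=\pi^*K_Y$ is a theta characteristic. Every character of $G$ is a square, so we can lift the action of $G$ to $\N$ compatibly with $\N^2\cong K_{X_0}$. The decompositions into eigensheaves are
$$\pi_*\N=K_Y\oplus\eta\oplus\O_Y,\qquad \pi_*K_{X_0}=K_Y^2\oplus K_Y\eta\oplus K_Y .$$
By Serre duality the invariant summand of $\pi_*\N$ has Euler characteristic zero, so it is $\eta$. Hence $\O_Y$ belongs to a character $\chi\ne1$, and $K_Y$ to $\chi^{-1}\ne\chi$. We conclude that
$$H^0(\N)^\chi=\C e,\qquad\dim H^0(\N)^{\chi^{-1}}=k,\qquad\dim H^0(K_{X_0})^{\chi^{-1}}\ge k$$
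for some nonzero section $e$.

Write locally $e=\phi\sqrt{dz}$. For $\psi\sqrt{dz}\in H^0(\N)^{\chi^{-1}}$, the Wronskian $W_\psi=(\psi\phi'-\psi'\phi)\,dz^2$ is a $G$-invariant quadratic differential. The map $\psi\mapsto W_\psi$ is injective, since $e$ does not lie in this eigenspace. Likewise $\alpha\mapsto e\alpha$ embeds $H^0(K_{X_0})^{\chi^{-1}}$ in the invariant sections of $K_{X_0}\otimes\N$. Choose general points $x_1,\dots,x_r,y_1,\dots,y_{r'}$. Their orbits are free and disjoint, and the maps
\begin{equation}\label{eq:eval}
\psi\mapsto\bigl(W_\psi(x_j)\bigr)\in\C^r,\qquad\alpha\mapsto\bigl((e\alpha)(y_j)\bigr)\in\C^{r'}
\end{equation}
are surjective.

\emph{The deformation.} Let $\bar X$ be the super Riemann surface defined by $\N$. Choose coordinates $(z,\theta=\sqrt{dz})$ centered at each $x_j$ and $y_j$, and transport them along the orbits by $G$. In the constant family $\bar X\times S$, remove a small disk about each point of these orbits. Glue it back along an annulus by
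\begin{align*}
z&=z'+u_j/z', & \theta&=\theta'\,(1-u_j/z'^2)^{1/2} &&\text{on the orbit of }x_j,\\
z&=z'+\theta'v_j/z', & \theta&=\theta'+v_j/z' &&\text{on the orbit of }y_j.
\end{align*}
Both maps satisfy $D'z=\theta D'\theta$, and both are the identity modulo $I$. After shrinking $S$ we obtain a super Riemann surface $X$ over $B$, with an action of $G$, which is equivariantly trivial modulo $I$.

\emph{The summand.} By Corollary \ref{cor:dual}, the functor $M\mapsto H^0(X,M\otimes\O)^\chi$ is $\iHom(T',M)$ for a direct summand $T'$ of $T$. Its value at $\C$ is the odd line $\C e$. So $T'\cong\Pi(B/\mathfrak a)$ for an ideal $\mathfrak a\subset\m$, and the functor sends $M$ to the submodule killed by $\mathfrak a$, with parity reversed. The section $e$ extends over $B/I$, so $\mathfrak a\subset I$.

Put $\mathfrak b=\mathfrak a+\m I$. Since $\mathfrak a\subset\mathfrak b\subset I$, the functor takes $B/\mathfrak b\to B/I$ to a surjection. Hence the constant section $e$ over $B/I$ lifts to $B/\mathfrak b$. The obstruction to such a lift lies in $(I/\mathfrak b)\otimes_\C H^1(X_0,\bar\O)$. It is represented on the annuli by $\phi(z)\theta-\phi(z')\theta'$, which modulo $\mathfrak b$ equals
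$$u_j\Bigl(\frac{\phi'(z)}z-\frac{\phi(z)}{2z^2}\Bigr)\theta\qquad\text{or}\qquad v_j\,\frac{\phi(z)}z$$
on the orbit of $x_j$ or $y_j$ respectively. Pair its component in $H^1(\N)$ with $\psi$, and its component in $H^1(\O_0)$ with $\alpha$, by residues. By invariance the three points of an orbit contribute equally. As the obstruction vanishes, we get
$$\tfrac32\sum_ju_jW_\psi(x_j)=0,\qquad3\sum_jv_j\,(e\alpha)(y_j)=0\qquad\text{in }I/\mathfrak b$$
for all $\psi$ and $\alpha$. By \eqref{eq:eval}, every $u_j$ and $v_j$ lies in $\mathfrak b$. Thus $I=\mathfrak a+\m I$, and $I=\mathfrak a$ by Nakayama's lemma.
\end{proof}

Put $\Sigma^0=B$. Inductively, let $E^k$ be the injective hull of $\Sigma^k$ among graded modules, and let $\Sigma^{k+1}=E^k/\Sigma^k$. Thus $\Sigma^1=0$ means that $B$ is self-injective, and $\Sigma^2=0$ means that it has injective dimension at most one.

\begin{Lem}\label{lem:ext}
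Let $k\ge1$. If $\Sigma^k_{odd}=0$, then $\Ext^k(N,B)=0$ for every module $N$ generated by odd elements. If $\Sigma^k_{odd}\ne0$, then $\Ext^k(\Pi(B/I),B)\neq0$ for some ideal $I\subset\m$. The same holds with ``even'' in place of ``odd'' and $B/I$ in place of $\Pi(B/I)$.
\end{Lem}

\begin{proof}
The group $\Ext^k(N,B)$ is the cokernel of $\Hom(N,E^{k-1})\to\Hom(N,\Sigma^k)$. This proves the first assertion. A nonzero odd element of $\Sigma^k$, with annihilator $I$, defines an injection $\Pi(B/I)\to\Sigma^k$. A lift of it would have as image a nonzero submodule of $E^{k-1}$ meeting $\Sigma^{k-1}$ in zero. That is impossible in an injective hull. The even case is identical.
\end{proof}

\begin{Thm}\label{thm:class}
Fix $B$ and $p,q\ge1$, and let $X$ range over the compact supermanifolds of dimension $p|q$ over $B$.
\begin{enumerate}
\item If $q\ge2$, then $\rho$ is injective for all $X$ if and only if $\Sigma^1=0$, and surjective for all $X$ if and only if $\Sigma^2=0$.
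\item If $q=1$, then $\rho$ is injective for all $X$ if and only if $\Sigma^1_{odd}=0$, and surjective for all $X$ if and only if $\Sigma^2_{odd}=0$.
\item The criteria in (2) also hold if $X$ ranges only over super Riemann surfaces.
\end{enumerate}
The counterexamples can be chosen so that every element of $\Pic^0(X)$ comes from a divisor.
\end{Thm}

\begin{proof}
Sufficiency in (1) is immediate from Theorem \ref{thm:exact}. Let $q=1$. The trace $T\to B$ is nonzero modulo $\m$, so $T\cong B\oplus N$. The even part of $\iHom(T,\C)=H^0(X_0,\bar\O)$ is $H^0(X_0,\O_0)=\C$. Hence $N$ is generated by odd elements. Lemma \ref{lem:ext} and Theorem \ref{thm:exact} give sufficiency in (2) and (3).

For necessity, let $Z$ be the super Riemann surface attached to an ideal $I$ by Proposition \ref{prop:srs}, and take $X=Z\times\C^{0|q-1}\times\mathbb P^{p-1}$. Then
$$H^i(X,M\otimes\O)=H^i(Z,M\otimes\O_Z)\otimes_\C\textstyle\bigwedge\C^{q-1}.$$
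So $H^2(X,\O)=0$, and the kernel and cokernel of $\rho$ are $\Ext^1(T,B)$ and $\Ext^2(T,B)$. By Corollary \ref{cor:dual}, $T$ has $\Pi(B/I)$ as a summand, and also $B/I$ if $q\ge2$. Now choose $I$ as in Lemma \ref{lem:ext}. Finally, every element of $\Pic^0(X)$ is pulled back from the supercurve $Z\times\C^{0|q-1}$, where it comes from a divisor.
\end{proof}

A finite-dimensional $B$ is called Gorenstein if its socle is one-dimensional. The zero module counts as injective in what follows.

\begin{Cor}\label{cor:table}
For finite-dimensional $B$, the criteria of Theorem \ref{thm:class} are those of the table in the introduction.
\end{Cor}

\begin{proof}
Let $B$ have dimension $b_0|b_1$, and let its socle have dimension $s_0|s_1$. The module $E$ of Remark \ref{rem:E} is the injective hull of $\C$ and has dimension $b_0|b_1$. We have $E^0=E^{\oplus s_0}\oplus(\Pi E)^{\oplus s_1}$. So $\Sigma^1=0$ exactly when $B$ is Gorenstein, and
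$$\dim\Sigma^1_{odd}=(s_0-1)b_1+s_1b_0 .$$
If $B$ is Gorenstein or $b_1=0$, then $\Sigma^1_{odd}=\Sigma^2_{odd}=0$. We may therefore assume that $B$ is not Gorenstein.

Note that $E_{ev}$ is the indecomposable injective $B_{ev}$-module; it is faithful and has one-dimensional socle. Suppose $\Sigma^1_{odd}=0$. If $s_0\ge1$, the formula gives $b_1=0$. If $s_0=0$, then $B_{odd}=E^0_{odd}=E_{ev}^{\oplus s_1}$ is injective over $B_{ev}$. Conversely, suppose $B_{odd}\cong E_{ev}^{\oplus r}$ with $r\ge1$. An even element of the socle kills the faithful module $B_{odd}$, so $s_0=0$. Also $s_1\le r$. Hence $\dim\Sigma^1_{odd}=(s_1-r)b_0\le0$.

The $\C$-linear dual of $E^0\to E^1$ is a map of free modules $P_1\to P_0$ with entries in $\m$, whose kernel is dual to $\Sigma^2$. Here $P_0$ has rank $s_0|s_1$, and $P_1\ne0$. The kernel contains $P_1\cdot\mathrm{soc}(B)$, so $\Sigma^2\ne0$. Suppose $b_1\ne0$ and the kernel is purely even. Then the socle has only one parity, and all basis elements of $P_1$ have this parity, as do those of $P_0$. The entries of the map therefore lie in $\m_{ev}$. The odd part of $P_1$ is nonzero, so it contains a nonzero element killed by $\m_{ev}$. This element lies in the kernel, a contradiction. Thus $\Sigma^2_{odd}=0$ only if $b_1=0$.
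\end{proof}

\begin{Rem}
Smoothness of the base does not rescue $\rho$. If $\m$ contains an even non-zero-divisor $t$, then $E^0=E^0t$. So $\Sigma^1_{odd}=0$ forces $B_{odd}=B_{odd}\,t$, and hence $B_{odd}=0$. Over a germ of $\C^{a|b}$ with $a,b\ge1$ there is therefore a super Riemann surface for which $\rho$ is not injective.
\end{Rem}

\section{Jacobi Inversion}

Let $X$ be a supercurve, and let $g$ be the genus of $X_0$. A divisor is effective if its local equations lie in $\O$. Call an even section of a line bundle $\L$ \emph{nondegenerate} if its image in the reduced bundle $\L_0$ is nonzero. Thus $\L$ is the bundle of an effective divisor exactly when it has a nondegenerate section.

Following \cite{RR}, let $n(X)$ be the least $n$ such that all divisor classes of degree $n$ are effective. By adding a point, the same is then true in all higher degrees. If $B$ is finite-dimensional, the classes of degree $n$ form a coset of the connected complex Lie group $J(X)$. We then let $n_{gen}(X)$ be the least $n$ for which the effective classes contain a dense open subset of this coset.

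Let $\mathcal J$ be the nilpotent ideal of $\bar\O$, and let $\E=\mathcal J/\mathcal J^2$, a vector bundle of rank $q$ on $X_0$. Put
$$d=\max\{-\deg\mathcal Q:\ \mathcal Q\text{ a quotient bundle of }\E\},$$
where $\mathcal Q=0$ is allowed. For $q=1$ this is $\max(0,-\deg\E)$.

\begin{Thm}[\textbf{Jacobi Inversion}]\label{thm:jacobi}
Over any $B$, every line bundle of degree $n\ge\max(0,2g-1+d)$ has a nondegenerate section. Hence
$$n(X)\le\max(0,2g-1+d).$$
If $B$ is finite-dimensional, then $g\le n_{gen}(X)\le n(X)\le2n_{gen}(X)$. If moreover $q=1$, then $n_{gen}(X)\le\max(g,g-1+d)$.
\end{Thm}

\begin{proof}
We claim that $\L$ has a nondegenerate section whenever
\begin{equation}\label{eq:van}
\deg\L\ge g\quad\text{and}\quad H^1\bigl(X_0,\L_0\otimes\textstyle\bigwedge^k\E\bigr)=0\ \text{ for all }k\ge0 .
\end{equation}
Indeed, the $\mathcal J$-adic filtration then gives $H^1(\mathcal J\bar\L)=H^1(\bar\L)=0$. The first vanishing shows that $H^0(\bar\L)$ maps onto $H^0(\L_0)\ne0$. The second shows that the complex of Lemma \ref{lem:complex} for $\L$ is concentrated in degree zero, so $H^0(\L)$ maps onto $H^0(\bar\L)$. This proves the claim.

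Let the Harder--Narasimhan factors $\E_i$ of $\E$ have ranks $r_i$ and slopes $\mu_i$. Then $\bigwedge^k\E$ is filtered by the bundles $\bigotimes_i\bigwedge^{k_i}\E_i$. These are semistable, by the theorem of Narasimhan and Seshadri \cite{NS}, and their slopes satisfy
$$\sum_ik_i\mu_i\ \ge\sum_{\mu_i<0}r_i\mu_i\ \ge-d .$$
A semistable bundle of slope greater than $2g-2$ has no $H^1$. So \eqref{eq:van} holds in degree at least $\max(0,2g-1+d)$.

Now let $B$ be finite-dimensional. Since $H^1(X,\O)_{ev}\to H^1(X_0,\O_0)$ is onto, the map $\L\mapsto\L_0$ is open and surjective. This gives $n_{gen}(X)\ge g$. If $q=1$ and $n\ge\max(g,g-1+d)$, then \eqref{eq:van} holds for generic $\L_0$ of degree $n$, which gives the last assertion. Finally, let $W$ be a dense open set of effective classes of degree $n$, and let $\L$ have degree $2n$. Then $W$ meets $\L\otimes W^{-1}$, so $\L$ is a product of two effective classes.
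\end{proof}

The theorem does not compute $n(X)$ for each individual supercurve. Its bounds are, however, the best possible in terms of $X_0$ and $\E$.

\begin{Thm}\label{thm:sharp}
Let $\E$ be any vector bundle on any compact Riemann surface $X_0$. Let $\bar X=(X_0,\bigwedge\E)$ and $X=\bar X\times\Spec B$, where $B$ is a Grassmann algebra on at least $2\dim H^1(X_0,\bigwedge\E)$ generators $\beta_j$. Then
$$n(X)=\max(0,2g-1+d).$$
If $q=1$, then also $n_{gen}(X)=\max(g,g-1+d)$. In particular, when $\E$ is a line bundle of degree $-1$, we have $n_{gen}(X)=g$ and $n(X)=2g$.
\end{Thm}

\begin{proof}
Choose a quotient $\mathcal Q$ of degree $-d$. Put $\L_0=K_{X_0}\otimes(\det\mathcal Q)^{-1}$ and $\bar\L=\L_0\otimes\bigwedge\E$. The degree is $2g-2+d$. The sheaf $\bar\L$ has $K_{X_0}$ as a quotient, so $H^1(\bar\L)\ne0$.

Let $e_i$ be a homogeneous basis of $H^1(X_0,\bar\O)$. Choose monomials $b_i$ of degree one or two in disjoint sets of generators of $B$, with $b_i$ of the same parity as $e_i$. Let $\L$ be the pullback of $\bar\L$ to $X$, twisted by $\exp(\sum b_ie_i)$. Suppose $\sigma$ is a nondegenerate section of $\L$. Set all generators not occurring in $b_i$ equal to zero, and take the coefficient of $b_i$ in the gluing equation for $\sigma$. This gives $\bar\sigma e_i=0$ in $H^1(\bar\L)$, for every $i$. On the other hand, $\bar\sigma:\bar\O\to\bar\L$ is injective and its cokernel has finite support, so it is surjective on $H^1$. This is a contradiction. Hence $n(X)>2g-2+d$, and clearly $n(X)\ge0$.

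Let $q=1$. It remains to exclude the degrees $n$ with $g\le n<g-1+d$. In that range $\deg\E=-d$, and $H^1(\L_0\otimes\E)\ne0$ for every $\L_0$ of degree $n$, by Riemann--Roch. Modulo $\m^2$, a line bundle on $X$ is the pullback of some $\L_0$ twisted by $1+\sum\beta_jc_j$, with $c_j\in H^1(X_0,\E)$. The $c_j$ span $H^1(X_0,\E)$ for a nonempty open set of classes. A nondegenerate section with reduction $\sigma_0$ would satisfy $\sigma_0c_j=0$ for all $j$. But $\sigma_0:H^1(\E)\to H^1(\L_0\otimes\E)$ is surjective, so no class in that open set is effective.
\end{proof}

\begin{thebibliography}{BGJRS}

\bibitem[AB]{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem[BR]{BR} M. J. Bergvelt and J. M. Rabin, \emph{Supercurves, their Jacobians, and super KP equations}, Duke Math. J. 98 (1999), 1--57.

\bibitem[BGJRS]{BGJRS} H. Bhatia, S. Ganguly, Z. Jiang, J. M. Rabin and S. V Sam, \emph{Cohomology of complex supertori}, arXiv:2606.02903.

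\bibitem[BHP]{BHP} U. Bruzzo, D. Hern\'andez Ruip\'erez and A. Polishchuk, \emph{Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, arXiv:2008.00700.

\bibitem[DM]{DM} P. Deligne and J. W. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in Quantum fields and strings: a course for mathematicians, vol.~1, Amer. Math. Soc., 1999.

\bibitem[F]{F} G. Farkas, \emph{Gaussian maps, Gieseker--Petri loci and large theta-characteristics}, arXiv:math/0402042.

\bibitem[G]{G} H. Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES 5 (1960).

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[H]{H} R. Hartshorne, \emph{Coherent functors}, Adv. Math. 140 (1998), 44--94.

\bibitem[HW]{HW} C. Haske and R. O. Wells, Jr., \emph{Serre duality on complex supermanifolds}, Duke Math. J. 54 (1987), 493--500.

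\bibitem[K]{K} K. Kodaira, \emph{Green's forms and meromorphic functions on compact analytic varieties}, Canad. J. Math. 3 (1951), 108--128.

\bibitem[M]{M} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem[P]{P} I. B. Penkov, \emph{$\mathcal D$-modules on supermanifolds}, Invent. Math. 71 (1983), 501--512.

\bibitem[R]{R} J. M. Rabin, \emph{Super elliptic curves}, J. Geom. Phys. 15 (1995), 252--280.

\bibitem[RR]{RR} M. J. Rothstein and J. M. Rabin, \emph{Serre duality, Abel's theorem, and Jacobi inversion for supercurves over a thick superpoint}, J. Geom. Phys. 90 (2015), 95--103; arXiv:1401.5738.

\end{thebibliography}

\end{document}
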